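# Strongly chirped quartic solitons of a normal dispersion mode-locked laser: existence, profile and energy-width law

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the distributed model of a mode-locked laser with purely quartic normal dispersion has stationary bright solitons when dispersion dominates spectral filtering. Two families exist above an explicit threshold, and their limiting power, chirp and spectrum follow from one elementary integral. The upper family has the triangular shape, central spike and double-peaked spectrum of the high amplitude solitons previously found numerically. It exists for arbitrarily large gain bandwidth and reaches arbitrarily large energy. In that limit the energy grows as the 7/3 power of the width, with an explicit prefactor, which replaces the quadratic law fitted to simulations. Stability is not addressed.

## I. Introduction

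Pure quartic solitons were first observed with anomalous fourth order dispersion (4OD), in waveguides [1] and later in lasers [2]. With normal 4OD, bright pulses require gain and loss. Runge *et al.* [3] found a self-similar amplifier pulse with a $|t|^{4/3}$ power profile and a $t^{1/3}$ chirp, and simulated a laser that emits similar pulses. Other dissipative solitons with normal 4OD were computed in [4,5].

Facão, Malheiro and Carvalho [6] mapped the solutions of a distributed laser model numerically. They approximated its high amplitude solitons (HAS) by a three-parameter fit and reported the relation $E=16\tau^{2.0}$ between energy and width. They could not decide whether the HAS continues to exist at large gain bandwidth, where their solver did not converge efficiently.

For second order dispersion, strongly chirped solitons are described by the adiabatic approximation of Podivilov and Kalashnikov [7], in which a regularity condition on the chirp fixes the peak power. That theory has been developed for saturable absorbers, where it also gives two branches [8], and in several other directions [9–11]. It is a formal approximation. We know of no existence proof for the solitons with purely quartic normal dispersion.

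Here we give such a proof, with asymptotic formulas that contain no fitted parameters. The regularity condition is taken from [7,8]. The exponents 4/3 and 1/3 are those of [3], and the exponent 7/3 is implicit in the growth of that nonstationary amplifier pulse. The new results are the existence theorem, the stationary profile with filtering and saturable absorption, the spike, the threshold and the energy-width law of the laser soliton.

Section II introduces the model. Section III states and proves the results. Section IV compares them with the data of [6], and Section V concludes.

## II. Model equations and methods

Without second and third order dispersion, the model of [5,6] is

$$
iW_z-\frac{i}{2}g_0T_2^2W_{tt}+\frac{\beta_4}{24}W_{tttt}+\bar\gamma|W|^2W=i\left[G-\frac{d_{\rm SA}/2L}{1+|W|^2/\bar P_{\rm sat}}\right]W. \tag{1}
$$

Here $\beta_4>0$ is the 4OD, $T_2$ the inverse gain linewidth, $\bar\gamma$ the Kerr coefficient and $L$ the cavity length. The absorber has depth $d_{\rm SA}$ and saturation power $\bar P_{\rm sat}$. The constant $G=(g_0-k_{\rm OC}/L)/2$ combines the small signal gain and the output loss. We assume $G>0$ and $a=d_{\rm SA}/2L-G>0$, so that the zero background is stable.

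The dimensionless parameters of [6] are

$$
\alpha=\frac Ga,\qquad \rho=\frac{a}{\bar\gamma\bar P_{\rm sat}},\qquad D_4=\frac{4\beta_4a}{g_0^2T_2^4}.
$$

We set $\epsilon=24/D_4$, $r=\rho/\epsilon$ and

$$
W=\Big(\frac{a}{\epsilon\bar\gamma}\Big)^{1/2}u(T)\,e^{iasz/\epsilon},\qquad T=\Big(\frac{2a}{g_0T_2^2}\Big)^{1/2}t. \tag{2}
$$

Stationary pulses then satisfy

$$
u''''-su+|u|^2u=i\epsilon\,[u''+g(|u|^2)u],\qquad g(P)=\alpha-\frac{1+\alpha}{1+rP}, \tag{3}
$$

where the real number $s$ is unknown.

Write $P=|u|^2$ and $u'/u=\xi-ik$, so that $P'=2\xi P$ and $k$ is the chirp. Where $u\ne0$, Eq. (3) is equivalent to

$$
\xi'''+4\xi\xi''-4kk''+3\xi'^2-3k'^2+6(\xi^2-k^2)\xi'-12\xi kk'+\xi^4-6\xi^2k^2+k^4+P-s=\epsilon(k'+2\xi k), \tag{4}
$$

$$
k'''+4\xi k''+4k\xi''+6\xi'k'+6(\xi^2-k^2)k'+12\xi k\xi'+4\xi k(\xi^2-k^2)=-\epsilon(\xi'+\xi^2-k^2+g). \tag{5}
$$

We solve these equations for $T\ge0$ by a fixed point argument, with $k=k''=\xi=\xi''=0$ at $T=0$. These conditions give $u'(0)=u'''(0)=0$, so the even extension of $u$ solves Eq. (3) on the whole line.

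## III. Soliton solutions

Subsection A states the existence theorem, B explains the origin of its formulas and C proves it. Subsection D derives the energy-width law.

### A. Types of solutions

For $0<n<\alpha$ define

$$
r(n)=\frac{3(1+n)}{4n^2(\alpha-n)},\qquad s_*=\frac73n^2. \tag{6}
$$

The function $r(n)$ diverges at both ends of the interval. Its only critical point is the minimum

$$
r_c=r(n_c),\qquad n_c=\tfrac14\Big[\alpha-3+\sqrt{(\alpha+1)(\alpha+9)}\Big]. \tag{7}
$$

Each $r>r_c$ therefore has a lower and an upper root $n$. For either root, define the limit chirp $k_0(x)$ and power $P_0(x)=s_*-k_0(x)^4$ by

$$
x=\int_0^{k_0}\frac{14k^2\,dk}{(s_*-k^4)\,Q(k)},\qquad Q(k)=\frac1{n+k^2}+\frac{3(1+n)}{4n^2\,[1+r(s_*-k^4)]}. \tag{8}
$$

**Theorem.** *Fix $\alpha>0$ and $n_0>0$. There is $\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$, $n_0\le n<\alpha$ and $|n-n_c|\ge n_0$. Then Eq. (3) with $r=r(n)$ has a smooth, even, nowhere vanishing solution with*

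$$
s=s_*+O(\epsilon^{4/3}),\qquad P(T)\le Ce^{-c\epsilon|T|}.
$$

*The constants are independent of $n$, and the following limits hold as $\epsilon\to0$, uniformly in $n$.*

*(i) The functions $P(x/\epsilon)-P_0(x)$, $k(x/\epsilon)-k_0(x)$ and $\xi$ tend to zero uniformly on the real line.*

*(ii) With $g_*=g(s_*)$, and for bounded $X=(\epsilon g_*)^{1/4}T$,*

$$
P=s_*+\epsilon g_*\,[\,3K_X^2+4KK_{XX}-K^4\,]+o(\epsilon). \tag{9}
$$

*Here $K$ is the unique odd solution of $K_{XX}=2K^3-X$ with bounded second derivative, and $K_X(0)>0$.*

In particular, two different solitons coexist for every fixed $r>r_c$ and all small $\epsilon$. The uniformity as $n\to\alpha$ allows $r\to\infty$, which is needed for the physical limit $T_2\to0$.

### B. Energy flow

The flux $J=\mathrm{Im}(\bar uu'''-\bar u'u'')$ obeys $J'=\epsilon[\mathrm{Re}(\bar uu'')+gP]$. For a wave that varies slowly with $x=\epsilon T$, one has $P\approx s-k^4$ and $J\approx2k^3P$. The energy balance becomes

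$$
2k^2(3s-7k^4)\frac{dk}{dx}=(g-k^2)P. \tag{10}
$$

The flux is largest at the turning point $k^4=3s/7$. The chirp can pass this point smoothly only if the net gain $g-k^2$ also vanishes there. Calling $n$ the value of $k^2$ at that point gives $s=s_*$ and $g(4n^2/3)=n$, which is Eq. (6). Then $g-k^2=(n^2-k^4)Q$, and Eq. (10) integrates to Eq. (8).

This argument is only formal. It fails at the center, where $dk_0/dx$ is infinite, and it ignores a fast mode that becomes oscillatory at the turning point. The proof below controls both. It selects $s$ in the way a parameter is selected in canard problems [12].

### C. Existence

Throughout, $c$ and $C$ are positive constants independent of $\epsilon$ and $n$, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. The parameter $s$ is close to $s_*$. Primes denote derivatives in $T$.

#### 1. Coordinates

Let $U=(\xi,\xi'',k')^{\mathsf T}$ and define $\theta$ by $\sinh\theta=kP^{-1/4}$. Then

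$$
\theta'=\frac{k'-k\xi/2}{(k^2+P^{1/2})^{1/2}}. \tag{11}
$$

Write $P=\varpi^4/(1+\sinh^4\theta)$. Equation (4) becomes a polynomial equation for $\varpi$ with coefficients bounded in $\theta$, and it reduces to $\varpi^4=s$ at $U=U'=0$. By the implicit function theorem, $(\theta,U,U')$ are coordinates for our seven-dimensional system when $U$ and $U'$ are small, uniformly in $\theta$.

All derivatives of the resulting vector field are bounded uniformly in $\theta$ and $r$. For the terms containing $g$, this holds because $g$, as a function of $\ln P$, is a translate of one fixed logistic function.

Under $(U,\epsilon)\to(-U,-\epsilon)$ at fixed $\theta$ and $U'$, Eq. (4) is unchanged, while $\theta'$ and $U''$ change sign. Equation (5) and the derivative of Eq. (4) therefore give

$$
U''=NU-\epsilon(g-k^2)\begin{pmatrix}0\\4k\\1\end{pmatrix}+O\big((|U|+\epsilon)|U'|+(|U|+\epsilon)^3\big),
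$$

$$
N=\begin{pmatrix}0&1&0\\16k^4-2P&-10k^2&20k^3\\4k^3&-4k&6k^2\end{pmatrix}.
$$

In such coefficients, $k$, $P=s-k^4$ and $g$ denote the functions of $(\theta,s)$ obtained with $\varpi^4=s$.

#### 2. Normal form

The characteristic polynomial of $N$ is

$$
\Pi(\lambda)=\lambda(\lambda+2k^2)^2+2P\lambda-4k^2(3P-4k^4).
$$

It has exactly one real root, which is simple, even in the limit $P=0$. This is clear for $k=0$. Otherwise scale to $k=1$. Then $d\Pi/d\lambda\le0$ requires $P\le2/3$ and $-2\le\lambda\le-2/3$, and in that range $\Pi\ge8-8/3-32/27>0$. So the slope is positive at every real root.

Call the real root $m$ and the others $\mu,\bar\mu$. By compactness, $\mathrm{Im}\,\mu\ge c$. Also

$$
m=4k^2(3P-4k^4)/|\mu|^2 .
$$

Thus $m\sim6k^2$ as $\theta\to0$. It is positive up to a simple zero at $\theta_*$, where $\sinh^4\theta_*=3/4$. Beyond $\theta_*$ it is negative, with $m\to-4\sqrt s$ and $m_\theta\to0$ at infinity.

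Smooth left eigenvectors for $m$ and $\mu$ are

$$
\ell=\big(4k+(m+10k^2)\ell_2,\ \ell_2,\ 1\big),\qquad \ell_2=\frac{m-6k^2}{20k^3}=-\frac{20k^3}{|6k^2-\mu|^2},
$$

$$
\tilde\ell=\big(\mu+10k^2+4k\tilde\ell_3,\ 1,\ \tilde\ell_3\big),\qquad \tilde\ell_3=\frac{20k^3}{\mu-6k^2}.
$$

The two expressions for $\ell_2$ agree because $\Pi(6k^2)=400k^6$. The corresponding components of the forcing are

$$
h=(g-k^2)\frac{m-k^2}{5k^2},\qquad \tilde h=(g-k^2)(4k+\tilde\ell_3).
$$

They satisfy $h(0)=g(s)\ge c$ and $\tilde h(0)=0$. Put

$$
\delta=h(\theta_*)=-\tfrac15\big[g(4s/7)-\sqrt{3s/7}\,\big].
$$

The bracket vanishes at $s=s_*$. Its derivative there with respect to $\sqrt{3s/7}$ is

$$
\frac{2(1+n)(\alpha-n)}{(1+\alpha)n}-1,
$$

which vanishes only at $n_c$ and is bounded away from zero for the allowed $n$. We may therefore use $\delta$ as a parameter in place of $s$, with $s-s_*=O(\delta)$.

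Let $\chi(\theta)$ be smooth, equal to 0 for $\theta\le\theta_*/3$ and to 1 for $\theta\ge\theta_*/2$. Define

$$
y=\ell U-\epsilon\chi\frac{h-\delta}{m},\qquad \zeta=\tilde\ell U-\epsilon\frac{\tilde h}{\mu},\qquad h_0=(1-\chi)(h-\delta).
$$

The variables $(\theta,y,y',\zeta,\zeta')$, with $y$ real and $\zeta$ complex, are again uniform coordinates. In them the exact system is

$$
\begin{aligned}
\theta'&=b_1(\theta)y+\epsilon b_0(\theta)+R_0,\\
y''&=my-\epsilon(h_0+\delta)+R_1,\\
\zeta''&=\mu\zeta+R_2 ,
\end{aligned} \tag{12}
$$

where $b_1(0)=s^{-1/4}$ and $b_0(0)=0$ by Eq. (11). The right-hand sides are odd in $(y,\zeta,\epsilon)$. With $A=|y|+|\zeta|+\epsilon$ and $B=|y'|+|\zeta'|$, Taylor's theorem gives

$$
\begin{gathered}
R_0=O(|\zeta|+AB+A^3),\qquad R_1,R_2=O(AB+A^3),\\
R_1=\epsilon\,d(\theta)\,y'+O\big((|y|+|\zeta|)B+\epsilon|\zeta'|+AB^2+A^3\big),
\end{gathered} \tag{13}
$$

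where $d$ is smooth and bounded.

We impose $\theta(0)=\zeta(0)=y'(0)=0$. At $\theta=0$ we have $k=0$ and $\zeta=\mu\xi+\xi''$. Since $\mu$ is not real, $\xi=\xi''=0$ there, and then $y'=k''$. So these are the boundary conditions of Section II.

Finally, let $Y=h_0/m$ at $s=s_*$, extended by zero for $\theta\ge\theta_*/2$. For $\delta=0$, the state $y=\epsilon Y$, $\zeta=0$ solves $NU=\epsilon(g-k^2)(0,4k,1)^{\mathsf T}$. This means

$$
\xi''=0,\qquad P\xi=-2k^3k',\qquad 6k^2k'+4k^3\xi=\epsilon(g-k^2),
$$

which is Eq. (10). Hence, at $s=s_*$,

$$
b_1Y+b_0=V(\theta):=\frac{s_*Q\tanh\theta}{14k^3}\asymp1+\theta^{-2}, \tag{14}
$$

and Eq. (8) is equivalent to $x=\int_0^\theta d\theta/V$.

#### 3. The coefficient $d$ in the tail

We show that $d\ge d_0>0$ for large $\theta$, uniformly in $n$. As $\theta\to\infty$, $d$ differs by $o(1)+O(\delta)$ from the value obtained by setting $\delta=0$ and setting $P=0$ everywhere except in the argument of $g$.

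To compute that value, rescale $T$ so that $s=1$, which divides $\epsilon$ and $g$ by $\sqrt s$. Then $m=-4$, $\ell=(1,-\tfrac12,1)$, and the right eigenvector is $(1,-4,-2)^{\mathsf T}$. With $\dot g=P\,dg/dP$,

$$
y=\xi-\tfrac12\xi''+k'-\epsilon\Xi,\qquad \Xi=\tfrac14(g-1),\qquad \Xi_\theta=-\dot g .
$$

Take $y=\zeta=\zeta'=0$ and $y'=v$, and discard terms of order $\epsilon^2$ or $v^2$. Then $U=(\epsilon\Xi,0,0)^{\mathsf T}$ and $U'=v(1,-4,-2)^{\mathsf T}$. Equation (4) gives $k=1+v/2$. Since $P\propto k^4$ at fixed $\theta$, the gain becomes $g+2v\dot g$. Equation (5) and the derivatives of Eqs. (4) and (11) give

$$
k'''=\epsilon v(2\Xi-2\dot g),\qquad \xi''''=\epsilon v(12\Xi-8\dot g),\qquad \theta''=-\tfrac52v .
$$

Therefore $y''=k'''-\tfrac12\xi''''-\epsilon\Xi_\theta\theta''=\epsilon v(1-g-\dot g/2)$. Undoing the scaling,

$$
d=s^{-3/4}\big(\sqrt s-g-\dot g/2\big)+o(1)+O(\delta).
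$$

The explicit form of $g$ gives $g(P)+\dot g/2\le g(2P)$, and $g(2P)\le n$ once $2P\le4n^2/3$. Since $\sqrt{s_*}=\sqrt{7/3}\,n$, the claim follows.

#### 4. The fixed point map

Fix $\theta_1\in(0,\theta_*/6)$ so small that on $[0,2\theta_1]$

$$
m\asymp\theta^2,\qquad h_0\asymp1,\qquad h_0\ge4m,\qquad b_1\asymp1,\qquad |b_0|\le b_1/2 .
$$

Let $\mathcal S$ be the set of tuples $(\delta,y,y_1,\zeta,\zeta_1)$, where $|\delta|\le\epsilon^{1.1}$ and the other entries are continuous functions of $\theta\ge0$ with the following bounds.

| Zone | Bounds on $y,y_1$ | Bound on $\lvert\zeta\rvert+\lvert\zeta_1\rvert$ |
|---|---|---|
| I: $[0,\theta_1]$ | $\epsilon\le y\le\epsilon^{0.45}$ and $\lvert y_1\rvert\le\epsilon^{0.7}$ | $\epsilon^{1.1}$ |
| II: $[\theta_1,2\theta_1]$ | $\lvert y-\epsilon Y\rvert+\lvert y_1\rvert\le\epsilon^{1.1}$ | $\epsilon^{1.1}$ |
| III: $[2\theta_1,\infty)$ | $\lvert y-\epsilon Y\rvert+\lvert y_1\rvert\le\epsilon^{1.5}$ | $\epsilon^{2}$ |

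This set is nonempty, convex and closed under locally uniform convergence.

Given an element of $\mathcal S$, evaluate all coefficients at $s(\delta)$, and evaluate the remainders with $y_1,\zeta_1$ in place of $y',\zeta'$. Let $p(\theta)$ be the right-hand side of the first equation in (12). By Eqs. (13) and (14),

$$
p\asymp y\ \text{ in zone I},\qquad p=\epsilon V+O(\epsilon^{1.1})\ \text{ in zones II and III}. \tag{15}
$$

So $T(\theta)=\int_0^\theta d\theta/p$ is invertible, and we can regard all the data as functions of $T$. Crossing a fixed interval of $\theta$ takes a time at least $c\epsilon^{-0.45}$. Exponential decay at a fixed rate over such a time beats every power of $\epsilon$.

Let $d_+=d$ for $\theta\ge\theta_*$ and $d_+=0$ otherwise, and set $f=R_1-\epsilon d_+y_1$. By Eq. (13), $f$ and $R_2$ are $O(\epsilon^{1.15})$, $O(\epsilon^{2.1})$ and $O(\epsilon^{2.5})$ in zones I, II and III, respectively. Moreover, $f=O(\epsilon^3)$ for $\theta\ge\theta_*$.

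We look for a number $\hat\delta$ and bounded functions $\hat y,\hat\zeta$ that solve the linear problems

$$
\hat\zeta''=\mu\hat\zeta+R_2,\qquad \hat\zeta(0)=0, \tag{16}
$$

$$
\hat y''=m\hat y+\epsilon d_+\hat y'-\epsilon h_0-\epsilon\hat\delta+f,\qquad \hat y'(0)=0 . \tag{17}
$$

Since $\mu$ stays in a compact subset of the upper half plane, the form $\int(|\zeta'|^2+\mu|\zeta|^2)\,dT$ is coercive on $H^1_0$ after multiplication by a constant phase. It remains coercive after conjugation by $e^{c|T-\tilde T|}$ for small $c$. The Lax–Milgram lemma then gives a Green function bounded by $Ce^{-c|T-\tilde T|}$. Thus Eq. (16) has a unique bounded solution, and

$$
|\hat\zeta|+|\hat\zeta'|=O(\epsilon^{1.15})\ \text{ everywhere},\qquad |\hat\zeta|+|\hat\zeta'|=O(\epsilon^{2.1})\ \text{ in zone III}. \tag{18}
$$

Here and below, bounds on first derivatives follow from the equation by interpolation on unit intervals.

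#### 5. Passage through the turning point

Let $T_*=T(\theta_*)$ and $T_\pm=T_*\pm\epsilon^{-1/3}$. For $T\ge T_+$ put $\nu=\sqrt{-m}\ge c\epsilon^{1/3}$.

*The oscillatory side.* For a solution of $v''=mv+\epsilon dv'$, let $\mathcal E=\nu^2v^2+v'^2$. Then

$$
\mathcal E'=-m'v^2+2\epsilon dv'^2\ge-C\epsilon\mathcal E,
$$

because $m'<0$ near $\theta_*$ and $|m'|\le C\epsilon\nu^2$ elsewhere.

Beyond a fixed large value of $\theta$, which is reached in time $O(1/\epsilon)$, we have $d\ge d_0$ and $|m'|\le\epsilon d_0\nu^2/4$. There $\tilde{\mathcal E}=\mathcal E-\epsilon d_0vv'\asymp\mathcal E$ satisfies

$$
\tilde{\mathcal E}'\ge\epsilon d_0\mathcal E-|m'|v^2-C\epsilon^2|vv'|\ge\tfrac12\epsilon d_0\tilde{\mathcal E}.
$$

Together these inequalities give

$$
\mathcal E(T)^{1/2}\le Ce^{-c\epsilon(\tilde T-T)}\mathcal E(\tilde T)^{1/2},\qquad T_+\le T\le\tilde T. \tag{19}
$$

Variation of constants from $+\infty$ now yields a unique bounded solution for every bounded forcing. Let $y_f$ and $\eta$ be the solutions with forcings $f$ and $-1$. Equation (19) gives $\nu|y_f|+|y_f'|\le C\epsilon^2$.

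The pair $(\eta-1/m,\eta')$ solves the associated first order system with forcing $(m'/m^2,0)$, whose norm is $|m'|/\nu^3$. Near $\theta_*$ this norm equals $2\nu'/\nu^2$, and elsewhere it is $O(\epsilon)$. Equation (19) therefore gives

$$
|\eta|\le C\nu^{-2},\qquad |\eta'|\le C\nu^{-1}. \tag{20}
$$

On $[T_-,T_+]$ the equation has bounded coefficients in the variable $\epsilon^{1/3}T$. Continuing both solutions to $T_-$, we obtain for all $T\ge T_-$

$$
|y_f|+\epsilon^{-1/3}|y_f'|\le C\epsilon^{5/3},\qquad |\eta|+\epsilon^{-1/3}|\eta'|\le C\epsilon^{-2/3}. \tag{21}
$$

*The sign of the response.* Let $\Lambda=[\epsilon|m_\theta(\theta_*)|V(\theta_*)]^{1/3}$, and consider $H=-\Lambda^2\eta$ as a function of $X=\Lambda(T-T_*)$. By Eqs. (15), (20) and (21), every sequence of data with $\epsilon\to0$ has a subsequence along which $H$ converges locally in $C^1$. The limit solves $H_{XX}+XH=1$ and is $O(1/X)$ at $+\infty$.

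Nonzero solutions of the homogeneous Airy equation oscillate with amplitude of order $X^{-1/4}$, so this limit is unique. It is the Scorer integral

$$
H(X)=\int_0^\infty e^{-Xw-w^3/3}\,dw,
$$

for which $H(0)>0>H_X(0)$. Hence, uniformly over the data,

$$
-\eta(T_*)\ge c\epsilon^{-2/3},\qquad \eta'(T_*)\ge c\epsilon^{-1/3}. \tag{22}
$$

*Selection of $\hat\delta$.* A bounded solution of the equation in (17) equals $y_f+\epsilon\hat\delta\eta$ for $T\ge T_-$. Continue it back to $T=0$.

Let $\varphi$ solve $\varphi''=m\varphi$ on $[0,T_*]$ with $\varphi'(0)=0$ and $\varphi(T_*)=1$. Since $m\ge0$, $\varphi$ is positive and nondecreasing. Since $m\ge c$ for $\theta_*/2\le\theta\le3\theta_*/4$, it is smaller than every power of $\epsilon$ for $\theta\le\theta_*/2$. By Green's identity, $\hat y'(0)=0$ is equivalent to

$$
\epsilon\hat\delta\Big[(\eta'-\varphi'\eta)(T_*)+\int_0^{T_*}\varphi\,dT\Big]=(\varphi'y_f-y_f')(T_*)+\int_0^{T_*}\varphi\,(f-\epsilon h_0)\,dT .
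$$

All three terms in the bracket are positive by Eq. (22), so $\hat\delta$ is uniquely determined. At $T_*$, both $|y_f'/\eta'|$ and $|y_f/\eta|$ are $O(\epsilon^{7/3})$. The last integral is bounded by $C\epsilon^{2.5}\int\varphi\,dT$, up to a term smaller than every power of $\epsilon$. Comparing term by term,

$$
\hat\delta=O(\epsilon^{4/3}),\qquad |\hat y|+|\hat y'|=O(\epsilon^{5/3})\quad\text{for }T\ge T_- . \tag{23}
$$

#### 6. The central region and the fixed point

On $[0,T_-]$ we have $\hat y''=m\hat y-\epsilon h_0+\tilde f$, with $m\ge0$ and $\tilde f=f-\epsilon\hat\delta$. Comparison with $|\hat y(T_-)|+C\epsilon(T_-^2-T^2)$ gives the rough bound $|\hat y|\le C/\epsilon$.

Let $\theta(T)$ lie in a fixed compact subset of $(0,\theta_*)$. Apply the comparison principle to $\hat y$ minus the constant $\epsilon Y(\theta(T))$, on a slightly larger interval where $m\ge c$. This gives

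$$
|\hat y-\epsilon Y|(T)\le C\int e^{-c|T-\tilde T|}\Big(|\tilde f(\tilde T)|+\epsilon|\theta(\tilde T)-\theta(T)|\Big)d\tilde T+O(\epsilon^{2.1}). \tag{24}
$$

The last term covers $s-s_*$ and the exponentially small boundary contributions. The right-hand side is $O(\epsilon^{1.15})$, and it is $O(\epsilon^2)$ for $2\theta_1\le\theta\le\theta_*/2$.

Between $T(\theta_*/2)$ and $T_-$ we have $h_0=0$, $m\ge c\epsilon^{2/3}$ and $\tilde f=O(\epsilon^{7/3})$. The maximum principle gives $\hat y=O(\epsilon^{5/3})$ there. Altogether,

$$
|\hat y-\epsilon Y|+|\hat y'|=\begin{cases}O(\epsilon^{1.15})&\text{in zone II},\\ O(\epsilon^{5/3})&\text{in zone III}.\end{cases} \tag{25}
$$

In zone I we have $\hat y\ge\epsilon$. Indeed, $\hat y>2\epsilon$ at $\theta_1$. At a minimum below $\epsilon$, including one at $T=0$, we would have $\hat y''\le\epsilon(m-h_0)+o(\epsilon)<0$, which is impossible.

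Now map the original tuple to $(\hat\delta,\hat y,\hat y',\hat\zeta,\hat\zeta')$, regarded as functions of $\theta$, with $\hat y$ truncated at $\epsilon^{0.45}$ and $\hat y'$ truncated at $\pm\epsilon^{0.7}$. By Eqs. (18), (23) and (25), this maps $\mathcal S$ into itself for small $\epsilon$.

For fixed $\epsilon$ the images are equicontinuous, because $p\ge c\epsilon$ and the second derivatives are bounded. The map is continuous: if the data converge, every subsequential limit of the solutions solves the limiting problems (16) and (17), whose bounded solutions are unique. The Schauder–Tychonoff theorem gives a fixed point.

It remains to show that the truncations are inactive at the fixed point. Write $\sup\hat y=M\epsilon^{1/2}$, and suppose that $M$ exceeds a large constant. The supremum is then attained at some $T_0$ in zone I, where $\hat y'(T_0)=0$.

Since $\hat y''\ge-C\epsilon$ in zone I, we have $\hat y\ge M\epsilon^{1/2}/2$ on $[T_0,T_0+3\epsilon^{-1/4}]$. This interval stays in zone I because $\hat y=O(\epsilon)$ at $\theta_1$. On its last two thirds, Eq. (15) gives $\theta\ge cM_1\epsilon^{1/4}$, where $M_1=\min(M,\epsilon^{-0.05})$. Hence $\hat y''\ge(cM_1^2M-C)\epsilon$ there.

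The second difference of $\hat y$ with step $\epsilon^{-1/4}$ is then at least $(cM_1^2M-C)\epsilon^{1/2}$. It is also at most $M\epsilon^{1/2}$. This forces $M_1\le C$, and so $M\le C$.

Finally, apply Taylor's inequality with steps $\pm\epsilon^{-1/4}$ to the even extension of $\hat y$, using $\hat y''\ge-C\epsilon$ in zones I and II. We conclude that

$$
\hat y=O(\epsilon^{1/2}),\qquad \hat y'=O(\epsilon^{3/4}). \tag{26}
$$

Both truncations are inactive. The fixed point therefore solves Eq. (12), and hence Eq. (3), with $s-s_*=O(\epsilon^{4/3})$.

#### 7. Limit profile and spike

Since $\theta'\ge c\epsilon$ and $P\le Ce^{-4\theta}$, the decay bound holds. By Eq. (24), $\theta'/\epsilon-V\to0$ uniformly on $[\theta_0,\infty)$ for each fixed $\theta_0>0$. Also $\epsilon T(\theta_0)\le C\theta_0$. Hence $\epsilon T(\theta)-\int_0^\theta d\theta/V\to0$ locally uniformly. Because $U$ and $U'$ tend to zero uniformly, this and the decay bound prove (i).

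For bounded $X=(\epsilon g_*)^{1/4}T$, Eq. (26) gives $\theta=O(\epsilon^{1/4})$. By Eq. (12), the functions $(\epsilon g_*)^{-1/4}s^{1/4}\theta$ and $(\epsilon g_*)^{-1/2}y$ converge locally in $C^1$ along subsequences. Their limits $K$ and $K_X\ge0$ satisfy

$$
K_{XXX}=6K^2K_X-1,\qquad K(0)=K_{XX}(0)=0,
$$

and $K_{XX}$ is bounded. One integration gives $K_{XX}=2K^3-X$. Since $K_{XXX}(0)=-1$ and $K_X\ge0$, we must have $K_X(0)>0$.

The limit is unique. The difference $D$ of two such solutions obeys $D_{XX}=2(K_1^2+K_1K_2+K_2^2)D$ with $D(0)=0$. If $D\not\equiv0$, then $|D|$ is convex and unbounded for $X>0$. This contradicts the boundedness of $|D_{XX}|\ge|D|^3/2$.

The first two rows of $N$ show that its right eigenvector for $m$, normalized against $\ell$, is $(0,0,1)^{\mathsf T}+O(\theta^3)$. Using $\tilde h(0)=0$ and Eqs. (18) and (26), we find for bounded $X$

$$
U=(0,0,y)^{\mathsf T}+o(\epsilon),\qquad U'=(0,0,y')^{\mathsf T}+o(\epsilon).
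$$

Equation (4) then reads $P=s+3k'^2+4kk''-k^4+o(\epsilon)$, which gives Eq. (9). ∎

### D. Energy and width

Let $P_p$ be the peak of $|W|^2$, $\tau$ its full width at half maximum and $E=\int|W|^2dt$. Define

$$
\Omega_0=\Big(\frac73\Big)^{1/4}\Big(\frac{2G}{g_0T_2^2}\Big)^{1/2},\qquad \lambda_0=\sqrt{3/7},
$$

$$
\Psi(\kappa)=(1+\lambda_0)\,\mathrm{artanh}\,\kappa+(1-\lambda_0)\arctan\kappa-2\kappa .
$$

**Corollary.** *Let $T_2\to0$ or $\beta_4\to\infty$, with all other parameters of Eq. (1) fixed. Solitons of the upper family exist for all sufficiently large $D_4$. Their rescaled power and chirp $\Omega$ converge uniformly to the profile*

$$
\frac{|W|^2}{P_p}=1-\kappa^4,\qquad \Omega=\Omega_0\kappa,\qquad t=\frac{7\lambda_0\beta_4\Omega_0^3}{24G}\,\Psi(\kappa),\qquad -1<\kappa<1. \tag{27}
$$

*Their normalized spectrum converges weakly to a density proportional to $\kappa^2(\lambda_0+\kappa^2)$ for $|\kappa|<1$, and zero outside, where $\kappa$ is the frequency in units of $\Omega_0$. With $C_\tau=14\Psi(2^{-1/4})\approx8.195$ and $C_E=28(\lambda_0/3+1/5)\approx11.71$,*

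$$
P_p\sim\frac{\beta_4\Omega_0^4}{24\bar\gamma},\qquad \tau\sim C_\tau\frac{\lambda_0\beta_4\Omega_0^3}{24G},\qquad E\sim\frac{C_E}{C_\tau}P_p\tau . \tag{28}
$$

*Consequently,*

$$
E\sim\frac{24^{1/3}C_E}{\lambda_0^{4/3}C_\tau^{7/3}}\,\frac{G^{4/3}}{\bar\gamma\beta_4^{1/3}}\,\tau^{7/3}\approx0.439\,\frac{G^{4/3}}{\bar\gamma\beta_4^{1/3}}\,\tau^{7/3}. \tag{29}
$$

*Proof.* In both limits $\alpha$ and $\rho$ are fixed, $\epsilon\to0$ and $r\to\infty$. The upper root $n$ tends to $\alpha$, so the theorem applies. We have $s_*\to7\alpha^2/3$, and $1/Q\to\alpha+k^2$ pointwise and boundedly.

With $k=s_*^{1/4}\kappa$, the limit of Eq. (8) is

$$
x=14s_*^{1/4}\int_0^\kappa\frac{\lambda_0w^2+w^4}{1-w^4}\,dw=7s_*^{1/4}\Psi(\kappa).
$$

The limit power decreases strictly with $|x|$, so all half maximum points converge to those with $\kappa=\pm2^{-1/4}$. The decay bound and dominated convergence give

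$$
\epsilon\int P\,dT\to28\int_0^{s_*^{1/4}}k^2(\alpha+k^2)\,dk=C_Es_*^{5/4}.
$$

By (i), for each fixed delay $\Delta$,

$$
\epsilon\int u(T+\Delta)\bar u(T)\,dT\to\int P_0e^{-ik_0\Delta}dx .
$$

Lévy's continuity theorem shows that the spectral measure converges weakly to $P_0\,dx=14k^2(\alpha+k^2)\,dk$. Restoring units through Eq. (2) gives Eqs. (27) and (28). Eliminating $\Omega_0$ gives Eq. (29). ∎

As the gain bandwidth grows, $P_p\propto T_2^{-4}$, $\tau\propto T_2^{-3}$ and $E\propto T_2^{-7}$. By Eq. (9), the spike rises $3K_X(0)^2G/\bar\gamma$ above the peak of the profile (8) and has the time scale $(\beta_4/24G)^{1/4}$. Neither quantity depends on $T_2$, so the spike does not affect the asymptotic width.

## IV. Comparison with numerical results

The values below come from substituting the parameters of [6] into our formulas. They are indicative only, since the theorem gives no numerical value for $\epsilon_0$.

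For $g_0=1.465\ \mathrm{m^{-1}}$, the threshold $r=r_c$ corresponds to $T_2\approx107$ fs. In [6], the transition out of the HAS branch with increasing $T_2$ takes place between 105 and 109 fs. At $T_2=100$ fs, Eq. (6) gives a peak of about 129 W without the spike, against the reported 140 W with it. This agreement occurs although $\epsilon$ is of order one.

For $g_0=1.37\ \mathrm{m^{-1}}$ and $T_2=51$ fs, Eq. (6) gives 1.44 kW, against the quoted 1.6 kW. The prediction changes by about 9% per femtosecond of $T_2$ at this point.

Equation (28) also gives

$$
\frac{E}{\tau^2}\sim\frac{C_E}{\lambda_0C_\tau^2}\,\frac{G\Omega_0}{\bar\gamma}\approx0.266\,\frac{G\Omega_0}{\bar\gamma}. \tag{30}
$$

For the last parameter set this is about 17 pJ/ps², close to the fitted coefficient 16. A scan in which smaller $T_2$ is accompanied by smaller $G$ changes $G\Omega_0$ only slightly, and so can produce an apparently quadratic law.

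The ratio (30) nevertheless diverges as $1/T_2$ at fixed gain. The asymptotic exponent is 7/3 when the bandwidth is increased. It is 2 when $\beta_4$ is increased, a parameter that was held fixed in [6].

## V. Conclusions

The distributed laser model with normal quartic dispersion has two families of exact, strongly chirped solitons for $r>r_c$ and sufficiently large $D_4$. The upper family persists for arbitrarily large gain bandwidth. In that limit it has the elementary profile (27), a universal central spike and the energy-width law (29).

Three questions remain open. The identification of the upper family with the computed HAS rests on shape and numerical agreement, since we have not continued the branch to moderate $D_4$. We have not excluded other solitons, in particular for $r\le r_c$. Finally, we have not determined stability, and the simulations of [6] suggest that an instability limits how far the scaling can be followed in practice.
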